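\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\rm(\roman{enumi})}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{setup}[equation]{Assumption}
\newtheorem{para}[equation]{}

\title[The degree of Fano threefolds and lattice points]
{On the degree of canonical Gorenstein Fano threefolds:
a proof by counting lattice points}
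\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's bound $-K_V^3\le 72$ for Fano
threefolds $V$ with canonical Gorenstein singularities, including the
case of equality. The Minimal Model Program is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Fano threefold with canonical Gorenstein singularities, so
that $-K_V$ is an ample Cartier divisor. Threefolds of this kind arise
as anticanonical models and as projective extensions of K3 surfaces.
Cheltsov \cite{Ch} showed that their degree $-K_V^3$ is at most $184$.
When the singularities are terminal, Namikawa's smoothing theorem
\cite{Na} gives the bound $64$ of the smooth case. With canonical
singularities the degree can be larger.

\begin{example}
\label{ex-main}
The spaces $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$ have canonical Gorenstein
singularities. Their anticanonical sheaves $\OOO(6)$ and $\OOO(12)$ have
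degree $72$ and $39$ independent sections.
\end{example}

Fano and Iskovskikh conjectured that these examples are extremal, and
Prokhorov confirmed this. Our purpose is to give a new proof of his
theorem.

\begin{theorem}[{\cite[Theorem 1.5]{Pr}}]
\label{th-main}
Every Fano threefold $V$ with canonical Gorenstein singularities
satisfies $-K_V^3\le 72$, with equality only for $V\simeq\PP(1,1,1,3)$
and $V\simeq\PP(1,1,4,6)$.
\end{theorem}

The proof in \cite{Pr} runs a log Minimal Model Program on a terminal
modification of $V$ and examines each possible Mori fiber space. It needs
the classification of extremal contractions, the smoothing theorem, the
classification of non-Gorenstein terminal Fano threefolds of index
greater than one, and a long study of rank two bundles on rational
surfaces. The theorem has since been extended to non-Gorenstein canonical
singularities. Jiang, Liu and Liu \cite{JLL} treated the $\QQ$-factorial
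case of Picard number one by a Kawamata--Miyaoka type inequality, and
Jiang, Zhang and Zou \cite{JZZ} deduced the general case by the Minimal
Model Program. For Gorenstein fourfolds of Picard number one, Bie and Yu
\cite{BY} combine jets at a general point with slopes of the tangent
sheaf. For the toric case see \cite{Ka}.

We work only in the Gorenstein setting, and we start where \cite{Pr}
starts: by an earlier result of Cheltsov, a threefold $V$ of large degree
is an intersection of quadrics (Theorem~\ref{th-quadrics}). From there on
we use only textbook results, chiefly Kawamata--Viehweg vanishing. The
idea is to count the initial monomials of anticanonical sections at a
very general point. They lie in a Newton--Okounkov body $\Delta$, and
vanishing shows that $\Delta$ has no interior lattice point other than,
possibly, $(1,1,1)$.

\begin{para}
The mechanism is easiest to see on a del Pezzo surface $V$ with Du Val
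singularities and $K_V^2\ge4$. We only sketch it. The initial exponents
$(a,b)$ of the sections of $-K_V$ are $K_V^2+1$ lattice points of a
convex set $\Delta\subset\RR^2$. The point $(2,1)$ is not interior to
$\Delta$, since it would produce a nonzero section of $\OOO_V$ with a
zero. On the other hand $(0,2)\in\Delta$, since $V$ is an intersection of
quadrics not covered by lines. For general coordinates this places
$\Delta$ in a triangle $a+vb\le 2+v$ with $1\le v\le 2$. The triangle has
at most
\[
\sum_{b\ge0}\max\bigl(0,\,3+(1-b)v\bigr)
\]
lattice points. This function of $v$ is convex. Its values at the
endpoints are $10$ and $9$, corresponding to $\PP^2$ and $\PP(1,1,2)$.
Hence $K_V^2\le 9$.
\end{para}

In dimension three the interval $1\le v\le2$ becomes a quadrilateral, and
two of its vertices give the spaces of Example~\ref{ex-main}. There is
one further possibility, namely that the set of initial exponents is long
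and thin (\S\ref{sect-count}). We use this alternative twice. The first
use gives a pencil of surfaces $F$ with $-K_V-6F$ effective
(\S\ref{sect-pencil}). In the second, monomials are ordered by their
vanishing along $F$. Then the thin case contradicts Kodaira's list of
elliptic fibers (\S\ref{sect-thin}), and in the other case the weighted
coordinates on $V$ can be read off directly (\S\ref{sect-simplex}).

\section{Notation and preliminary results}

\begin{para}
\label{notation}
The ground field is $\CC$. Throughout, $V$ is a Fano threefold with
canonical Gorenstein singularities and $L:=-K_V$. Resolutions
$\rho\colon X\to V$ are projective, and we write $L$ also for $\rho^*L$.
The divisor $R:=K_X-\rho^*K_V$ is integral, effective and exceptional, so
\[
K_X+L\sim R,\qquad h^0(X,R)=1 .
\]

We use Kawamata--Viehweg vanishing in the following form
\cite[Theorem 2.64]{KM}. Let $N$ be an integral divisor on a smooth
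projective variety $X$, and suppose that $N\equiv K_X+\Theta+P$, where
$P$ is a nef and big $\QQ$-divisor and $\Theta$ is a $\QQ$-divisor with
simple normal crossing (snc) support and coefficients in $[0,1)$. Then
$H^i(X,N)=0$ for $i>0$. If $P$ is ample, coefficients equal to $1$ are
also allowed, since they can be lowered slightly.

Canonical singularities are rational. Vanishing and Riemann--Roch give
the standard formulas
\begin{equation}
\label{eq-RR}
H^1(X,\OOO_X)=0,\qquad h^0(V,L)=\tfrac12L^3+3 .
\end{equation}
\end{para}

\begin{theorem}[\cite{Ch}]
\label{th-quadrics}
If $L^3>54$, then $L$ is very ample and the anticanonical image of $V$ is
an intersection of quadrics.
\end{theorem}

The exceptions to the conclusion are listed in \cite{JR} and
\cite[Theorems 1.4--1.6]{PCS}. Their degree is at most $22$ if $|L|$ has
base points, at most $40$ in the hyperelliptic case, and at most $54$ in
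the trigonal case.

\begin{setup}
\label{ass}
From now on $L^3\ge72$, that is, $h^0(V,L)\ge39$. We identify $V$ with
its anticanonical image.
\end{setup}

The next two lemmas are well known; for the second one compare \cite{PW}.

\begin{lemma}
\label{lemma-jets}
Let $p\in V$ be a general point and let $0<t<2$. Then for $k\gg0$ the
sections of $kL$ generate all jets of order $\lfloor tk\rfloor$ at $p$.
\end{lemma}

\begin{proof}
Suppose that $V$ is covered by lines. On a resolution $X$, the proper
transform $C$ of a line through a very general point is a free rational
curve \cite[II.3.11]{Ko}. Then $2\le -K_X\cdot C=(L-R)\cdot C\le1$, which
is absurd. So no line of $V$ passes through $p$.

Let $T_p$ be the embedded tangent space. A quadric containing $V$ either
contains $T_p$ or meets it in a cone with vertex $p$. Hence $V\cap T_p$
is a cone with vertex $p$, and therefore $V\cap T_p=\{p\}$. For any
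irreducible curve $C\subset V$ through $p$ there is thus a hyperplane
containing $T_p$ but not $C$, which gives $L\cdot C\ge2\mult_pC$. So the
Seshadri constant of $L$ at $p$ is at least $2$. This constant equals
$\lim j_k/k$, where $j_k$ is the largest order of jets generated by $kL$
at $p$ \cite[Theorem 5.1.17]{La}.
\end{proof}

\begin{lemma}
\label{lemma-lct}
Let $Y$ be a del Pezzo surface with Du Val singularities such that
$|-K_Y|$ is base point free, and let $D\in|-K_Y|$. Then $(Y,\lambda D)$
is Kawamata log terminal for $0\le\lambda<1/6$.
\end{lemma}

\begin{proof}
A general $C\in|-K_Y|$ is a smooth elliptic curve in the smooth locus.
Take the minimal resolution of $Y$ and blow up, one at a time, the base
points of the pencil spanned by $C$ and $D$. Each of them is a smooth
point of the transform of $C$, so the pencil stays anticanonical. We
obtain $\tau\colon Y'\to Y$ and an elliptic fibration on $Y'$ with fibers
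$C'$, $D'$ such that
\[
K_{Y'}+C'=\tau^*(K_Y+C),\qquad K_{Y'}+D'=\tau^*(K_Y+D).
\]
The fibration is relatively minimal because $K_{Y'}\sim -C'$, and the
last exceptional curve is a section. By Kodaira's list \cite[V.7]{BHPV},
either $D'$ is reduced with points of multiplicity at most $3$, or it has
snc support and coefficients at most $6$. Hence
$(Y',\frac16D'+\frac56C')$ is log canonical, and so is
$(Y,\frac16D+\frac56C)$. Since $Y$ is log terminal, the lemma follows.
\end{proof}

\section{Some facts on Newton--Okounkov bodies}

\subsection*{Initial exponents (see \cite{LM}, \cite{KK})}
Let $p\in V$ be a smooth point, and let $x,y,z$ be rational functions
generating its maximal ideal. For $\alpha=(a,b,c)$ put
$\mathbf x^\alpha=x^ay^bz^c$. We use two orders $\prec$ on $\ZZ^3$,
obtained by comparing the following triples lexicographically:
\[
\text{type I:}\quad (a+b+c,\ b+c,\ c),\qquad\qquad
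\text{type II:}\quad (a,\ b+c,\ c).
\]
Both are compatible with addition and well-order $\ZZ_{\ge0}^3$. For
$0\ne f\in\OOO_{V,p}$ let $\nu(f)$ be the least exponent in the Taylor
series of $f$. This defines a valuation $\nu\colon\CC(V)^*\to\ZZ^3$. If
$\nu(f)=\nu(f')$, then for a suitable constant $\kappa$ the function
$f-\kappa f'$ is zero or has a larger value. For type~I, the sum of the
entries of $\nu(f)$ is $\mult_pf$. For type~II, the first entry is the
order of $f$ along $\{x=0\}$.

Trivializing $L$ near $p$, we apply $\nu$ to sections and put
\[
\Gamma_k:=\nu\bigl(H^0(V,kL)\setminus0\bigr),\qquad
\Gamma:=\Gamma_1,\qquad
\Delta:=\overline{\textstyle\bigcup_{k\ge1}\frac1k\Gamma_k}\subset\RR^3.
\]
The number of values of $\nu$ on a space of sections is the dimension of
that space. In particular $\#\Gamma=h^0(V,L)$ and $\Gamma_0=\{0\}$. Since
$\Gamma_k+\Gamma_l\subset\Gamma_{k+l}$, the set $\Delta$ is convex.

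\subsection*{Interior lattice points}
On a toric variety, interior lattice points give sections of the adjoint
bundle \cite{Kh}. The same is true here, the adjoint bundle of $kL$ being
$(k-1)L$. For a related result on jets of adjoint bundles see \cite{KL}.

\begin{proposition}
\label{prop-adjoint}
Let $k\ge1$, and let $\alpha\in\ZZ^3$ be an interior point of $k\Delta$.
Then $\alpha-(1,1,1)\in\Gamma_{k-1}$.
\end{proposition}

\begin{proof}
Choose sections $s_j\in H^0(V,k_jL)$, $0\le j\le3$, such that $\alpha/k$
is interior to the simplex with vertices $\nu(s_j)/k_j$. Choose a
resolution $\rho\colon X\to V$ and an snc divisor $\Sigma\subset X$
containing the exceptional locus and the divisors of $x$, $y$, $z$ and of
all $s_j$. We can do this so that $L-E$ is ample for some effective
$\QQ$-divisor $E$ supported on $\Sigma$. Put
$D_j:=\frac1{k_j}\dv_X(s_j)\equiv L$.

Let $q$ be the center of $\nu$ on $X$. Let $Y_1,\dots,Y_r$, $r\le3$, be
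the components of $\Sigma$ through $q$, with local equations $t_i$. Each
of $x,y,z$ is a monomial in the $t_i$ times a unit of $\OOO_{X,q}$, so
the values $\nu(t_i)$ generate $\ZZ^3$. Hence $r=3$, the point $q$ is
closed, and the $\nu(t_i)$ form a basis of $\ZZ^3$. The exponent matrix
of the three monomials is therefore invertible, and
\begin{equation}
\label{eq-log}
\frac{dx\wedge dy\wedge dz}{xyz}=
(\text{unit})\cdot\frac{dt_1\wedge dt_2\wedge dt_3}{t_1t_2t_3}.
\end{equation}

For a $\QQ$-divisor $D$ supported on $\Sigma$, with coefficient $n_i$
along $Y_i$, put $\nu(D):=\sum n_i\nu(t_i)$. Then
$\nu(D_j)=\nu(s_j)/k_j$. For small rational $\varepsilon>0$ the point
$(\alpha-\varepsilon\nu(E))/(k-\varepsilon)$ is still in our simplex. So
there are rational $\lambda_j\ge0$ with sum $k-\varepsilon$ such that
\[
D:=\varepsilon E+\sum\lambda_jD_j\qquad\text{satisfies}\qquad
\nu(D)=\alpha .
\]
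The divisor $kL-D\equiv\varepsilon(L-E)$ is ample. The coefficients $n_i$
of this $D$ are the coordinates of $\alpha$ in the basis $\nu(t_i)$, so
they are integers. They are positive, because the simplex lies in the
cone spanned by the $\nu(t_i)$.

Put $N:=K_X+kL-\lfloor D\rfloor+Y_1+Y_2+Y_3$, and let $Z_0:=X$ and
$Z_i:=Y_1\cap\dots\cap Y_i$. The fractional part $\{D\}$ contains no
$Y_i$. By adjunction, for $i=1,2,3$,
\[
(N-Y_i)|_{Z_{i-1}}\equiv
K_{Z_{i-1}}+\Bigl(\{D\}+\sum_{l>i}Y_l+(kL-D)\Bigr)\Big|_{Z_{i-1}} .
\]
This divisor has no $H^1$ by \ref{notation}, so each restriction map
$H^0(Z_{i-1},N)\to H^0(Z_i,N)$ is surjective. As $Z_3$ is finite, $N$ has
a global section which does not vanish at $q$.

Since $\lfloor D\rfloor\ge Y_1+Y_2+Y_3$, this gives a section of $K_X+kL$
whose divisor near $q$ is $\sum(n_i-1)Y_i$. It descends to a section of
$K_V+kL=(k-1)L$, which we write near $p$ as $f\,dx\wedge dy\wedge dz$. By
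\eqref{eq-log}, $xyzf$ is a unit times $t_1^{n_1}t_2^{n_2}t_3^{n_3}$.
Thus $\nu(f)=\alpha-(1,1,1)$.
\end{proof}

Taking $k=1$ we get the following.

\begin{corollary}
\label{cor-211}
The point $(2,1,1)$ is not interior to $\Delta$.
\end{corollary}

\subsection*{General valuations}
Start with coordinates $x_0,y_0,z_0$ at a smooth point $p_0$, and use
them to identify an analytic neighborhood of $p_0$ with an open set in
$\CC^3$. Let $\Omega$ be a small connected neighborhood of the identity
in the affine group of $\CC^3$ (for type~I) or in the group of
translations (for type~II). Each $g\in\Omega$ gives a point $p=g(0)$ with
coordinates $(x,y,z)=g^{-1}(x_0,y_0,z_0)$, and so a valuation $\nu$. The
Taylor series of a section $s$ in these coordinates is that of $s\circ g$
at $0$. We call $\nu$ \emph{general} if $g$ is very general in $\Omega$.

The following is a version of the Borel-fixedness of generic initial
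ideals. For infinitesimal Newton--Okounkov bodies at very general points
this property is due to Fulger and Lozovanu \cite{FL}.

\begin{lemma}
\label{lemma-general}
For general $\nu$ the sets $\Gamma_k$ do not depend on $g$. If
$(a,b,c)\in\Gamma_k$, then $\Gamma_k$ also contains those of the
following points that have nonnegative entries:
\begin{enumerate}
\item
$(a-1,b,c)$, $(a,b-1,c)$ and $(a,b,c-1)$;
\item
for type \textup{I}, $(a+1,b-1,c)$ and $(a+1,b,c-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\MMM$ be the field of meromorphic functions on $\Omega$. The map
$s\mapsto s\circ g$ embeds $\MMM\otimes H^0(V,kL)$ in $\MMM[[x,y,z]]$.
Gaussian elimination gives a basis $\{s_\alpha\}$ of this space, indexed
by distinct exponents, such that
\begin{equation}
\label{eq-basis}
s_\alpha(g)\circ g=\mathbf x^\alpha+(\text{terms with exponent}\succ\alpha).
\end{equation}
Near a very general $g$ all the $s_\alpha$, for all $k$, are holomorphic.
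For such $g$ the set $\Gamma_k$ is the index set of the basis.

Let $\theta$ be one of the vector fields $\partial_x$, $\partial_y$,
$\partial_z$ or, for type~I, $x\partial_y$, $x\partial_z$. It shifts
exponents by a fixed vector $\delta\prec0$. Replace $g$ by
$g\circ\exp(t\theta)$ in \eqref{eq-basis} and differentiate at $t=0$.
If $\dot s\in H^0(V,kL)$ denotes the derivative of $s_\alpha$, we get
\[
\dot s\circ g+\theta\bigl(s_\alpha(g)\circ g\bigr)=
(\text{terms with exponent}\succ\alpha).
\]
When $\alpha+\delta$ has nonnegative entries, we have
$\theta\mathbf x^\alpha\ne0$, so the second summand has least exponent
$\alpha+\delta\prec\alpha$. Hence $\nu(\dot s)=\alpha+\delta$.
\end{proof}

\section{Counting lattice points}
\label{sect-count}

\begin{para}
\label{ass-nu}
In this section $\nu$ is either a general valuation of type~I, or a
general valuation of type~II such that $(6,0,0)\in\Gamma$.
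\end{para}

\begin{proposition}
\label{prop-count}
Under the assumptions \textup{\ref{ass}} and \textup{\ref{ass-nu}}, and
up to interchanging $b$ and $c$, one of the following holds.
\begin{enumerate}
\item[(A)]
\textup{($\Gamma$ is a simplex.)} For $(v,w)=(1,3)$ or $(4,6)$, and
$n:=2+v+w$, we have
\[
\Gamma_k\subset\{(a,b,c)\in\ZZ_{\ge0}^3\mid a+vb+wc\le kn\}
\]
for all $k$, with equality for $k=1$. In particular $L^3=72$.
\item[(B)]
\textup{($\Gamma$ is thin.)} There is an integer $\mu\ge13$ such that
$(\mu,0,0)\in\Gamma$ and $L^3\le4\mu+22$.
\end{enumerate}
\end{proposition}

If $kL$ generates jets of order $j$ at $p$, then $(0,b,c)\in\Gamma_k$
whenever $b+c\le j$, for either order. So Lemma~\ref{lemma-jets} gives
\begin{equation}
\label{eq-triangle}
(0,0,0),\ (0,2,0),\ (0,0,2)\in\Delta .
\end{equation}

\begin{lemma}
\label{lemma-halfspace}
Up to interchanging $b$ and $c$, there is a nonzero
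$(u,v,w)\in\RR^3$ with $0\le u\le v\le w\le 2u+v$ such that
\begin{equation}
\label{eq-halfspace}
ua+vb+wc\le 2u+v+w\qquad\text{for all }(a,b,c)\in\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the following open cone with vertex $(2,1,1)$:
\[
\Lambda:=
\begin{cases}
\{a+b+c>4,\ b>1,\ c>1\}&\text{for type I},\\
\{a>2,\ b>1,\ c>1\}&\text{for type II}.
\end{cases}
\]
Suppose that $\Lambda$ meets $\Delta$. Then $\alpha/k\in\Lambda$ for some
$\alpha=(a,b,c)\in\Gamma_k$. We may assume that $a>2k$ and $b,c>k$. This
is clear for type~II. For type~I, multiply $\alpha$ and $k$ by $3$ to get
$a+b+c\ge4k+3$, and then lower $b$ and $c$ to $k+1$ by
Lemma~\ref{lemma-general}(ii). Now by Lemma~\ref{lemma-general}(i) the
box with opposite corners $0$ and $\alpha/k$ lies in $\Delta$. This
contradicts Corollary~\ref{cor-211}.

Separating $\Delta$ from $\Lambda$ by a plane, we get
\eqref{eq-halfspace} with a linear form that is bounded below on
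$\Lambda$. Thus $u,v,w\ge0$, and for type~I also $u\le\min(v,w)$. We may
assume $v\le w$. The point $(0,0,2)$ gives $w\le2u+v$. For type~II the
point $(6,0,0)$ gives $4u\le v+w\le2u+2v$, so again $u\le v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
Suppose first that $\Gamma$ contains a point with $b+c\ge3$. Then
\eqref{eq-halfspace} gives $2v\le2u+w$. Together with $w\le2u+v$ this
yields $v\le4u$ and $w\le6u$. So $u>0$, and we normalize $u=1$. Then
$(v,w)$ lies in the quadrilateral
\[
1\le v\le w,\qquad 2v-2\le w\le v+2,
\]
whose vertices are $(1,1)$, $(2,2)$, $(4,6)$ and $(1,3)$. Counting the
possible $a$ in \eqref{eq-halfspace} for each $(b,c)$, we find
\[
39\le\#\Gamma\le\Phi(v,w):=
\sum_{b,c\ge0}\max\bigl(0,\ 3+(1-b)v+(1-c)w\bigr).
\]
The function $\Phi$ is convex. For integral $(v,w)$ it is exactly the
number of solutions of $a+vb+wc\le2+v+w$ in $\ZZ^3_{\ge0}$, and one finds
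\[
\begin{array}{c|ccccc}
(v,w)&(1,1)&(2,2)&(1,3)&(2,4)&(4,6)\\ \hline
\Phi(v,w)&35&30&39&35&39
\end{array}
\]
The values at the vertices force $(v,w)$ to lie on the edge from $(1,3)$
to $(4,6)$. The value at the point $(2,4)$ of this edge forces $(v,w)$ to
be an endpoint. Then $\#\Gamma=\Phi(v,w)=39$, and we are in case (A).

Now suppose that $b+c\le2$ on $\Gamma$. For $\beta\in\ZZ_{\ge0}^2$ write
$|\beta|$ for the sum of its entries. For $|\beta|\le2$ let $d_\beta$ be
the largest $a$ with $(a,\beta)\in\Gamma$, and put $d_\beta=0$ if there
is no such $a$. By \eqref{eq-triangle}, in both cases
$(d_\beta,\beta)\in\Delta$. We claim that
\[
d_\beta+d_{\beta'}\le d_\gamma+2\qquad\text{if}\quad
\beta+\beta'=\gamma+(1,1),\quad \gamma\in\ZZ_{\ge0}^2,\quad|\gamma|\le1 .
\]
Indeed, $2\Delta$ contains the triangle with vertices $(0,0,0)$,
$(0,4,0)$, $(0,0,4)$, and $(0,\beta+\beta')$ lies in its relative
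interior. It also contains the point
$(d_\beta+d_{\beta'},\beta+\beta')$. If the claim fails, then
$(d_\gamma+2,\beta+\beta')$ is interior to the pyramid spanned by this
point and the triangle. Proposition~\ref{prop-adjoint} with $k=2$ then
gives $(d_\gamma+1,\gamma)\in\Gamma$, contrary to the definition of
$d_\gamma$.

In particular,
\begin{align*}
d_{00}+d_{11}&\le d_{00}+2,& d_{10}+d_{01}&\le d_{00}+2,\\
d_{20}+d_{01}&\le d_{10}+2,& d_{02}+d_{10}&\le d_{01}+2.
\end{align*}
The sum of these is $d_{10}+d_{01}+d_{20}+d_{11}+d_{02}\le d_{00}+8$.
With $\mu:=d_{00}$ we obtain
\[
39\le\#\Gamma\le\sum_{|\beta|\le2}(d_\beta+1)\le2\mu+14 .
\]
So $\mu\ge13$, and $L^3=2\,\#\Gamma-6\le4\mu+22$ by \eqref{eq-RR}. This
is case (B).
\end{proof}

\section{Construction of a pencil}
\label{sect-pencil}

\begin{proposition}
\label{prop-pencil}
There are a resolution $X\to V$ and a surjective morphism
$\pi\colon X\to\PP^1$ with connected fibers $F$ such that
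$|L-6F|\ne\varnothing$.
\end{proposition}

We need a lemma, which is an instance of the differentiation method of
Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\begin{lemma}
\label{lemma-diff}
Let $\mu\ge1$, and suppose that at a general point of $V$ some member of
$|L|$ has multiplicity at least $\mu$. Let $X$ be a resolution of $V$.
Then there are an integer $m\ge\mu-L^3/\mu$ and a divisor $G$ on $X$ such
that $\dim|G|\ge1$ and $|L-mG|\ne\varnothing$.
\end{lemma}

\begin{proof}
The sections of multiplicity at least $\mu$ at a variable point form the
kernel of a jet map. So there are an affine open set $T$, common to $V$
and $X$, and a nonzero $s\in\OOO(T)\otimes H^0(X,L)$ which, as a section
on $T\times X$, vanishes to order at least $\mu$ along the diagonal. Let
$\GGG_i$ be the components of $\dv(s)$ containing the diagonal, let $m_i$
be their coefficients, and let $m=m_1$ be the largest of them.

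For general $p\in T$, the fiber of $\GGG_1$ over $p$ is a divisor
$G\subset X$ through $p$, and $|L-mG|\ne\varnothing$. These divisors
cover a dense subset of $X$, and they are linearly equivalent because
$H^1(X,\OOO_X)=0$. Hence $\dim|G|\ge1$. It remains to prove that
$L^3\ge\mu(\mu-m)$, and we may assume $m<\mu$.

Each $\GGG_i$ dominates $X$. By generic smoothness, its tangent space at
a general point does not contain the tangent space of the factor $T$. So
a general vector field $\partial$ on $T$ is generically transverse to
every $\GGG_i$, and $\partial^{m_i}s$ does not vanish identically on
$\GGG_i$. Let $s'$ be a general linear combination of
$s,\partial s,\dots,\partial^ms$. It vanishes on no $\GGG_i$, and it
vanishes to order at least $\mu-m$ along the diagonal.

For general $p\in T$, the restrictions of $s$ and $s'$ to $\{p\}\times X$
thus define two hyperplane sections of $V$ with no common component
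through $p$. Their multiplicities at $p$ are at least $\mu$ and $\mu-m$.
After cutting with a general hyperplane through $p$, the point $p$ is
isolated in the intersection. B\'ezout's inequality
\cite[\S\S12.2--12.4]{Fu} gives $L^3\ge\mu(\mu-m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pencil}]
It is enough to find a resolution $X$ and a morphism from $X$ onto a
curve such that some member of $|L|$ contains the pullback of an
effective Cartier divisor of degree at least $6$. Indeed, the curve in
the Stein factorization is $\PP^1$, since $H^1(X,\OOO_X)=0$. We apply
Proposition~\ref{prop-count} to a general valuation of type~I.

Suppose that (A) holds with $(v,w)=(1,3)$. If a section of $kL$ has
multiplicity at least $6k$ at $p$, then its value satisfies
$a+b+3c\le6k\le a+b+c$, that is, $c=0$ and $a+b=6k$. So these sections
form a space of dimension at most $6k+1$, and of dimension exactly $7$
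for $k=1$. The latter space defines a map $V\dashrightarrow\PP^6$ whose
image is nondegenerate and has Hilbert function at most $6k+1$. The image
is therefore a curve of degree at least $6$, and it remains to resolve
the map.

In the other cases $(\mu,0,0)\in\Gamma$ for some $\mu\ge12$ with
$L^3\le6\mu$: take $\mu=12$ if $(v,w)=(4,6)$, and note that
$4\mu+22\le6\mu$ in case (B). The existence of a member of $|L|$ of
multiplicity at least $\mu$ is a Zariski closed condition on a smooth
point, and it holds at $g(0)$ for all very general $g$. So
Lemma~\ref{lemma-diff} applies and gives $m\ge\mu-6\ge6$. It remains to
resolve the map defined by a pencil in $|G|$.
\end{proof}

\begin{para}
\label{final-nu}
Fix $\pi\colon X\to\PP^1$ as in Proposition~\ref{prop-pencil}. Choose a
point $p_0$ at which $X\to V$ is an isomorphism and $\pi$ is smooth, and
coordinates $x_0,y_0,z_0$ at $p_0$ with $x_0$ pulled back from $\PP^1$.
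From now on $\nu$ is a general valuation of type~II obtained from these
coordinates. Then $x$ is a local equation of a general fiber $F$, which
is smooth and irreducible, and the first entry of $\nu$ is the order of
vanishing along $F$.

Since $|L-6F|\ne\varnothing$, Lemma~\ref{lemma-general}(i) gives
$(6,0,0)\in\Gamma$. So Proposition~\ref{prop-count} applies to $\nu$. Its
two cases are treated in the last two sections.
\end{para}

\section{Case: $\Gamma$ is thin}
\label{sect-thin}

\begin{proposition}
\label{prop-thin}
In the notation of \textup{\ref{final-nu}}, case \textup{(B)} does not
occur.
\end{proposition}

Suppose that it does. Then
\[
L\sim\mu F+B,\qquad B\ge0,\qquad \mu\ge13,\qquad
L^3\le4\mu+22<\mu^2 .
\]
Replacing $X$ by a higher resolution, we may assume that $B+R$ has snc
support. We keep $B$ fixed and let $F$ denote a general fiber. Let
$\sigma\colon F\to Y$ be the birational morphism onto the normalization
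of the image of $F$ in $V$.

\begin{lemma}
\label{lemma-dP}
The surface $Y$ is a del Pezzo surface with Du Val singularities.
Moreover $-K_Y\sim L|_Y$ and $K_F=\sigma^*K_Y+R|_F$.
\end{lemma}

\begin{proof}
A general hyperplane section of $V$ has trivial canonical class and Du
Val singularities \cite[Lemma 5.17]{KM}. Its preimage $S\subset X$ is
smooth, and so maps onto its minimal resolution $S_0$, where
$K_{S_0}\sim0$. By Bertini's theorem $C:=S\cap F$ is a smooth irreducible
curve. As $K_S\sim R|_S$ and $C^2=0$ on $S$, we have $2g(C)-2=R\cdot C$.
So the image $C_0\subset S_0$ of $C$ satisfies
\[
C_0^2=2p_a(C_0)-2\ge R\cdot C\ge0 .
\]
Thus $C_0$ and $L_0:=L|_{S_0}$ are nef, and the class $L_0-\mu C_0$ is
effective. Hence
\[
\mu^2>L^3=L_0^2\ge\mu L_0\cdot C_0\ge\mu^2C_0^2 .
\]
It follows that $C_0^2=0$, and so $R|_F\cdot L=R\cdot C=0$. This means
that the effective divisor $R|_F$ is $\sigma$-exceptional. Pushing
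forward $K_F+L|_F\sim R|_F$, we get $-K_Y\sim L|_Y$, which is ample and
Cartier. The exceptional divisors $K_F-\sigma^*K_Y$ and $R|_F$ are
linearly equivalent, hence equal. In particular $Y$ has canonical
singularities.
\end{proof}

We finish with the proof of the Koll\'ar--Shokurov connectedness theorem,
applied to two fibers. Connectedness is used in the same way in \cite{JZ}.

\begin{proof}[Proof of Proposition \ref{prop-thin}]
Put $\lambda:=2/\mu<1/6$ and $M:=R-\lfloor\lambda B\rfloor$. Since
$B|_F\sim L|_F$, we have $B|_F=\sigma^*D$ for some $D\in|-K_Y|$. By
Lemmas \ref{lemma-dP} and~\ref{lemma-lct}, all coefficients of
\[
(R-\lambda B)|_F=K_F-\sigma^*(K_Y+\lambda D)
\]
are greater than $-1$. The divisor $M|_F$ is integral and
$M|_F\ge(R-\lambda B)|_F$, so $M|_F$ is effective. On the other hand,
\[
M-2F\equiv K_X+\{\lambda B\}+(1-\lambda)L,
\]
so $H^1(X,M-2F)=0$. Hence for two general fibers $F_1$, $F_2$ the map
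\[
H^0(X,M)\longrightarrow H^0(F_1,M)\oplus H^0(F_2,M)
\]
is surjective, and $h^0(X,M)\ge2$. But $M\le R$ and $h^0(X,R)=1$, a
contradiction.
\end{proof}

\section{Case: $\Gamma$ is a simplex}
\label{sect-simplex}

By Proposition~\ref{prop-thin}, the valuation of \ref{final-nu} is in
case (A). In particular $L^3=72$, which proves the inequality in
Theorem~\ref{th-main}. It remains to identify $V$.

\begin{proposition}
\label{prop-simplex}
With $(v,w)$ as in case \textup{(A)}, we have $V\simeq\PP(1,1,v,w)$.
\end{proposition}

\begin{proof}
Choose $s\in H^0(V,L)$ with $\nu(s)=(n,0,0)$, and consider the ring
\[
\mathcal A:=\bigcup_{k\ge0}s^{-k}H^0(V,kL)\subset\CC(V).
\]
By (A), every nonzero $f\in\mathcal A$ has a value of the form
\begin{equation}
\label{eq-values}
\nu(f)=(-d,b,c),\qquad b,c\ge0,\qquad vb+wc\le d .
\end{equation}
The points $(n-1,0,0)$, $(n-v,1,0)$ and $(n-w,0,1)$ of $\Gamma$ give
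functions $\xi,\eta,\zeta\in\mathcal A$ with values $(-1,0,0)$,
$(-v,1,0)$ and $(-w,0,1)$. Assign to them the weights $1$, $v$, $w$.
Distinct monomials in $\xi,\eta,\zeta$ have distinct values, so these
functions are algebraically independent. The value \eqref{eq-values} is
taken by the monomial $\xi^{d-vb-wc}\eta^b\zeta^c$, which has weight $d$.

Let $0\ne f\in s^{-1}H^0(V,L)$, so that $d\le n$. Subtracting a multiple
of the corresponding monomial, we get either zero or an element of
$\mathcal A$ of larger value. The order of type~II compares first entries
first, so $d$ does not increase. Only finitely many values
\eqref{eq-values} have $d\le n$, so repeating this step leads to zero.
Thus $s^{-1}H^0(V,L)$ is contained in the span of the monomials of weight
at most $n$. Both spaces have dimension $39$, so they coincide.

Therefore $V\subset\PP^{38}$ is the closure of the image of
$\mathbb A^3$ under all monomials of weight at most $n=2+v+w$. On the
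chart of $\PP(1,1,v,w)$ where the first coordinate is nonzero, the same
monomials define the anticanonical map of $\PP(1,1,v,w)$. That map is an
embedding by Example~\ref{ex-main} and Theorem~\ref{th-quadrics}. Hence
$V\simeq\PP(1,1,v,w)$, and the proof of Theorem~\ref{th-main} is
complete.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters, A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BY]{BY}
P. Bie, Z. Yu,
\emph{Sharp anticanonical volume bounds for Gorenstein Fano fourfolds of
Picard number one}, arXiv:2610.09419.

\bibitem[Ch]{Ch}
I. A. Cheltsov,
\emph{Boundedness of Fano $3$-folds of integer index},
Math. Notes \textbf{66} (1999), 360--365.

\bibitem[EKL]{EKL}
L. Ein, O. K\"uchle, R. Lazarsfeld,
\emph{Local positivity of ample line bundles},
J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[FL]{FL}
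M. Fulger, V. Lozovanu,
\emph{Infinitesimal successive minima, partial jets and convex geometry},
arXiv:2503.11042.

\bibitem[Fu]{Fu}
W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[JR]{JR}
P. Jahnke, I. Radloff,
\emph{Gorenstein Fano threefolds with base points in the anticanonical
system}, Compos. Math. \textbf{142} (2006), 422--432.

\bibitem[JLL]{JLL}
C. Jiang, H. Liu, J. Liu,
\emph{Optimal upper bound for degrees of canonical Fano threefolds of
Picard number one}, arXiv:2501.16632.

\bibitem[JZZ]{JZZ}
C. Jiang, T. Zhang, Y. Zou,
\emph{A canonical Fano threefold has degree $\le72$}, arXiv:2510.06856.

\bibitem[JZ]{JZ}
C. Jiang, Y. Zou,
\emph{An effective upper bound for anti-canonical volumes of canonical
$\QQ$-Fano threefolds}, arXiv:2107.01037.

\bibitem[Ka]{Ka}
A. M. Kasprzyk, \emph{Canonical toric Fano threefolds},
Canad. J. Math. \textbf{62} (2010), 1293--1309.

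\bibitem[KK]{KK}
K. Kaveh, A. G. Khovanskii,
\emph{Newton--Okounkov bodies, semigroups of integral points, graded
algebras and intersection theory},
Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[Kh]{Kh}
A. G. Khovanskii,
\emph{Newton polyhedra and the genus of complete intersections},
Funct. Anal. Appl. \textbf{12} (1978), 38--46.

\bibitem[Ko]{Ko}
J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KM]{KM}
J. Koll\'ar, S. Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[KL]{KL}
A. K\"uronya, V. Lozovanu,
\emph{Infinitesimal Newton--Okounkov bodies and jet separation},
Duke Math. J. \textbf{166} (2017), 1349--1376.

\bibitem[La]{La}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{LM}
R. Lazarsfeld, M. Musta\c t\u a,
\emph{Convex bodies associated to linear series},
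Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Na]{Na}
Y. Namikawa, \emph{Smoothing Fano $3$-folds},
J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[PW]{PW}
J. Park, J. Won,
\emph{Log canonical thresholds on Gorenstein canonical del Pezzo
surfaces}, Proc. Edinb. Math. Soc. \textbf{54} (2011), 187--219.

\bibitem[Pr]{Pr}
Yu. G. Prokhorov,
\emph{On the degree of Fano threefolds with canonical Gorenstein
singularities}, Sb. Math. \textbf{196} (2005), 77--114; corrected
version, arXiv:math/0405347.

\bibitem[PCS]{PCS}
V. V. Przyjalkowski, I. A. Cheltsov, K. A. Shramov,
\emph{Hyperelliptic and trigonal Fano threefolds},
Izv. Math. \textbf{69} (2005), 365--421.

\end{thebibliography}

\end{document}
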